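# Reveal good news: a short proof of the regret bound for dynamic pricing and advertising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Feng and Tang showed that a seller who must learn both a price and an advertising scheme can achieve regret $O(T^{2/3}(m\log T)^{1/3})$, where $m$ is the number of product qualities. The main step of their proof is a rounding procedure for advertising schemes. We replace it by one observation: if a customer type is willing to buy, the seller can reveal good qualities until, on hearing nothing, that type is exactly indifferent. This gives a short proof of their theorem, for their algorithm, under weaker assumptions. Separately, we show that a modified algorithm removes the dependence on $m$.

## 1. Known results and what is new

**Known results.** Agrawal, Feng and Tang [1, Theorem 5.1] prove that an upper-confidence algorithm has regret $O(T^{2/3}(m\log T)^{1/3})$ when valuations are linear in quality. The lower bound $\Omega(T^{2/3})$ in that theorem is due to Kleinberg and Leighton [7]. For arbitrary quality spaces and additive valuations, [1] obtains $O(T^{3/4}(\log T)^{1/4})$. It leaves open whether an efficient algorithm attains $\widetilde O(T^{2/3})$ for valuations that are nonlinear in quality.

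The only proof of the upper bound that I know is the one in [1], whose conference and full versions use the same method. Later work on learning with persuasion and pricing [3] treats a different model. In [1], the discretization error is bounded in five steps:

1. A structure theorem from [4] gives an optimal scheme that pools at most two qualities per signal.
2. A lemma removes pooled signals after which nobody buys.
3. A procedure splits each posterior mean into two neighbouring ones, clips them, and assigns four conditional probabilities.
4. A lemma verifies that the result is a Bayes-consistent distribution.
5. A lemma compares the revenues.

The estimation error is then bounded using a self-normalized martingale inequality.

**What is new.** Lemmas 1 and 2 below, a paragraph each, replace all five steps. They apply to any scheme, so no structure theorem is needed. They construct an actual disclosure rule, so Bayes consistency is automatic. They use neither linearity nor monotonicity in quality, so together with the linear program in Section 5.1 they also answer the open question above.

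Making a receiver exactly indifferent is the device in Kamenica and Gentzkow's prosecutor example [6]. The contribution here is that this device alone performs the whole discretization. The rest of the upper bound is the standard optimism argument [2, 8], which needs only Hoeffding's inequality.

Section 3 is the entire proof of the upper bound. Section 4 proves the lower bound by the method of [7], so that neither half of the theorem rests on a citation. Section 5 contains additions, including a new bound of $O(T^{2/3}(\log T)^{1/3})$ for arbitrary quality spaces.

## 2. The model, the algorithm and the theorem

### Model

A product's quality $\omega$ has a known prior $\lambda$ on a set $\Omega$ of size $m$. A customer's private type $\theta\in[0,1]$ has an unknown law $F$. The valuation $v(\theta,\omega)\ge0$ is known. Qualities and types are drawn independently in each of $T$ rounds.

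In each round the seller makes an *offer* $(p,\phi)$. Here $p\in[0,U]$ is a price, with $U$ a constant, and $\phi$ is an announced rule for drawing a signal given $\omega$. The customer sees the signal and forms the posterior $\mu$. He buys if
$$v(\theta,\mu):=\mathbb E_{\omega\sim\mu}\,v(\theta,\omega)\ge p .$$
The seller sees the quality, the signal and whether he buys.

We assume only the following.

> **(A)** For each $\omega$, the function $v(\cdot,\omega)$ is 1-Lipschitz, and is either strictly increasing or constant.

Every average $v(\cdot,\mu)$ inherits these properties. In [1], $v$ is increasing, 1-Lipschitz and affine in $\theta$, and nondecreasing and linear in $\omega$. This implies (A).

The *cutoff*, called the critical type in [1], is
$$\kappa(p,\mu)=\inf\{\theta\in[0,1]:v(\theta,\mu)\ge p\},\qquad \inf\emptyset=\infty .$$
The customer buys exactly when $\theta\ge\kappa(p,\mu)$. We write $\kappa(p,\omega)$ when $\mu$ is the point mass at $\omega$.

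Let $D(x)=\Pr(\theta\ge x)$, so that $D(\infty)=0$. For a function $g$ of the cutoff, put
$$R_g(p,\phi)=p\,\mathbb E\,g(\kappa(p,\mu)),$$
where the expectation is over the signal. Then $R_D$ is the expected revenue. With $\mathrm{OPT}=\sup R_D$, the regret is
$$\mathrm{Reg}=T\cdot\mathrm{OPT}-\sum_{t\le T}\mathbb E\,R_D(p_t,\phi_t).$$

### Algorithm 1 of [1]

Fix $\varepsilon>0$ and write $\ell=\ln T$. Let $P$ consist of $U$ and the multiples of $\varepsilon$ in $(0,U]$. Let
$$S=[0,1]\cap\Big(\{0,\varepsilon,2\varepsilon,\dots\}\cup\{1\}\cup\{\kappa(p,\omega):p\in P,\ \omega\in\Omega\}\Big).$$
An offer is *admissible* if its price is in $P$ and its cutoff is almost surely in $S\cup\{\infty\}$. For example, full revelation at any price in $P$ is admissible.

Let $x_t$ be the realized cutoff in round $t$. For $x\in S$, let $N_t(x)$ count the earlier rounds with cutoff $x$, and let $\bar D_t(x)$ be the fraction of them that ended in a sale. Define
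$$r(n)=\sqrt{\frac{16\ell}{n}}+\frac{\sqrt{(1+n)\ln(1+n)}}{n},\qquad
u_t(x)=1\wedge\min_{x'\in S,\ x'\le x}\big[\bar D_t(x')+r(N_t(x'))\big].$$
Unvisited points are omitted from the minimum, and $u_t(\infty)=0$.

The first $|S|$ rounds are an initialization. In [1] they sample each point of $S$ once, and our proof allows any offers there. **In every later round, the algorithm makes an admissible offer that maximizes $R_{u_t}$.**

*Conventions.* In [1], a scheme is described by its Bayes-consistent distribution of posterior means. For valuations linear in quality, that is an equivalent description of the same optimization. Also, [1] sometimes clips the cutoff $\infty$ to $1$, which represents revenue correctly when $F$ has no atom at $1$. In that case $1$ is an ordinary point of $S$ with $D(1)=0$, and the proof below is unchanged.

### The theorem

**Theorem 1.**

**(a)** *Under (A), for every $F$, every $T\ge3$ and every $\varepsilon>0$, Algorithm 1 satisfies*
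$$\mathrm{Reg}\le 2\varepsilon T+28\,U\sqrt{|S|\,T\ln T}.$$
*In particular, $\varepsilon=\Theta((m\log T/T)^{1/3})$ gives $\mathrm{Reg}=O(T^{2/3}(m\log T)^{1/3})$.*

**(b)** *Let $c=\min\{1,U\}$. For every algorithm and every $T$, there is an instance with $m=1$ and $v=c\,\theta$ on which $\mathrm{Reg}\ge c\,T^{2/3}/96$.*

The instances in (b) satisfy all the assumptions of [1].

## 3. Proof of the upper bound

**Lemma 1 (reveal good news).** *Let $p\in P$ and $x\in S$, and let $\mu$ be a posterior with $v(x,\mu)\ge p$. The seller can disclose further information so that the resulting cutoff at price $p$ is almost surely in $S\cap[0,x]$.*

*Proof.* Put $f(\omega)=v(x,\omega)-p$, with positive and negative parts $f^+$ and $f^-$. Since $\mathbb E_\mu f\ge0$, there is $\alpha\in[0,1]$ with $\alpha\,\mathbb E_\mu f^+=\mathbb E_\mu f^-$. Use this rule:

> If $f(\omega)>0$, reveal $\omega$ with probability $1-\alpha$. In all other cases stay silent.

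If $\omega$ is revealed, type $x$ buys. So the cutoff $\kappa(p,\omega)$ is at most $x$, and it lies in $S$ by the definition of $S$. For silence we have
$$\mathbb E[f\cdot\mathbf 1_{\text{silent}}]=\alpha\,\mathbb E_\mu f^+-\mathbb E_\mu f^-=0 .$$
So if silence has positive probability, its posterior $\nu$ satisfies $v(x,\nu)=p$. By (A) the cutoff is $x$, or $0$ if $v(\cdot,\nu)$ is constant. ∎

**Lemma 2.** *For every offer $(p,\phi)$, some admissible offer has revenue at least $R_D(p,\phi)-2\varepsilon$.*

*Proof.* If $p<2\varepsilon$, any admissible offer will do. Otherwise choose $p'\in P$ with $p-2\varepsilon<p'\le p-\varepsilon$. Charge $p'$, send the signal of $\phi$, and then disclose more as follows.

Let $\mu$ be the signal's posterior and $y=\kappa(p,\mu)$ its old cutoff. If $y=\infty$, reveal $\omega$. Otherwise let $x=\varepsilon\lfloor y/\varepsilon\rfloor\in S$. The Lipschitz condition gives
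$$v(x,\mu)\ge v(y,\mu)-\varepsilon\ge p-\varepsilon\ge p', \tag{1}$$
so we can apply Lemma 1 to $p'$, $x$ and $\mu$. (Both $x$ and $\alpha$ are Borel functions of $\mu$, so this works for any signal space.)

The new offer is admissible, and its cutoff never exceeds the old one. Hence every customer who bought before still buys, and pays at most $2\varepsilon$ less. ∎

**Proof of Theorem 1(a).** Let $s=|S|$. We may assume $s\le T$, since $\mathrm{Reg}\le UT$. Note that $\sqrt{\ell/n}\le r(n)\le6\sqrt{\ell/n}$ for $1\le n<T$.

*Confidence bounds.* The type $\theta_t$ is independent of the past and of $x_t$. We may therefore give each $x\in S$ its own stack of i.i.d. types, and take $\theta_t$ from the stack of $x_t$. The successive responses at $x$ are then i.i.d. Bernoulli with mean $D(x)$. By Hoeffding's inequality, the mean of the first $n<T$ of them differs from $D(x)$ by more than $r(n)$ with probability at most $2/T^2$.

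Take a union bound over $x$ and $n$. For each $t$, with probability at least $1-2s/T$,
$$D(x)\le u_t(x)\le D(x)+h_t(x)\qquad\text{for all }x\in S\cup\{\infty\}. \tag{2}$$
Here $h_t(x)=12\sqrt{\ell/N_t(x)}$ at visited points of $S$, $h_t(x)=1$ at unvisited ones, and $h_t(\infty)=0$. The left inequality uses $D(x')\ge D(x)$ for $x'\le x$. The right one takes $x'=x$.

*One round.* Whether (2) holds is determined before round $t$. If it holds and $t>s$, then Lemma 2 and the algorithm's choice give
$$\mathrm{OPT}-2\varepsilon\ \le\ \sup_{\text{admissible}}R_D\ \le\ R_{u_t}(p_t,\phi_t)\ \le\ R_D(p_t,\phi_t)+U\,\mathbb E[h_t(x_t)\mid\text{past}].$$

*Summation.* Let $n_x$ be the total number of visits to $x$. By $\sum_{n\le N}n^{-1/2}\le2\sqrt N$ and Cauchy–Schwarz,
$$\sum_t h_t(x_t)\le\sum_{x\in S}\big(1+24\sqrt{\ell\, n_x}\big)\le s+24\sqrt{sT\ell}.$$
The initialization costs at most $Us$. Failures of (2) cost at most $2Us$ in expectation. Hence
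$$\mathrm{Reg}\le2\varepsilon T+4Us+24U\sqrt{sT\ell}\le2\varepsilon T+28U\sqrt{sT\ell}.$$

If $\varepsilon\le1$, then $s\le 1/\varepsilon+2+m(U/\varepsilon+1)\le(U+4)m/\varepsilon$. If $\varepsilon>1$, then $\mathrm{Reg}\le U\varepsilon T$. In both cases $\mathrm{Reg}=O(\varepsilon T+\sqrt{mT\ell/\varepsilon})$, and the stated choice of $\varepsilon$ gives the rate. ∎

## 4. Proof of the lower bound

We perturb an equal-revenue distribution, following [7]. After rescaling money we may take $v=\theta$ and $U\ge1$. Since $m=1$, signals carry no information and price $p$ earns $pD(p)$.

Let $K=\lceil2T^{1/3}\rceil$, so that $2\le K\le3T^{1/3}$. Put $z_k=K/k$ for $K\le k<2K$, and $z_{2K}=0$. The $K$ intervals $I_k=(z_{k+1},z_k]$ partition $(0,1]$.

Let $D_0$ equal $k/(4K)$ on each $I_k$. Let $D_k$ agree with $D_0$, except that it equals $(k+1)/(4K)$ on $I_k$. These functions are nonincreasing and left-continuous. So they are the demand functions of type distributions on $[0,1]$, with the remaining mass at $0$.

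Under $D_k$, the price $z_k$ earns $\frac14+\frac1{4k}\ge\frac14+\frac1{8K}$, while every price outside $I_k$ earns at most $\frac14$.

Let $n_k$ count the rounds with price in $I_k$, and choose $k$ with $\mathbb E_0n_k\le T/K$. The response laws under $D_0$ and $D_k$ differ only in those rounds. The Bernoulli relative entropy satisfies $\mathrm{kl}(a,b)\le(a-b)^2/(b(1-b))$. Here $b=(k+1)/(4K)\in[\frac14,\frac12]$, so each such round contributes at most $1/(3K^2)$.

By the chain rule, the laws of the whole history satisfy
$$\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_k)\le \frac{T}{3K^3}\le\frac1{24}.$$
By Pinsker's inequality their total variation distance is less than $1/4$. Therefore $\mathbb E_kn_k\le T/K+T/4\le3T/4$, and under $D_k$,
$$\mathrm{Reg}\ge\frac T4\cdot\frac1{8K}\ge\frac{T^{2/3}}{96}.$$
This completes the proof of Theorem 1. ∎

## 5. Two additions

### 5.1 Each round reduces to linear programming

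Lemma 1 also shows that the maximum in Algorithm 1 is attained and can be computed efficiently under (A). For each $p\in P$, solve the following program in variables $\pi(\omega,x)\ge0$, where $\omega\in\Omega$ and $x\in S$:
$$\max\ p\sum_{\omega,x}\pi(\omega,x)u_t(x)\quad\text{subject to}\quad
\sum_x\pi(\omega,x)\le\lambda(\omega)\ \ \forall\omega,\qquad
\sum_\omega\pi(\omega,x)\big(v(x,\omega)-p\big)\ge0\ \ \forall x. \tag{3}$$

An admissible offer at price $p$ gives a feasible $\pi$ of the same value: take the joint law of the quality and the cutoff, restricted to finite cutoffs.

Conversely, given $\pi$, send signal $x$ with joint probability $\pi(\omega,x)$, and reveal $\omega$ on the remaining mass. Then apply Lemma 1 to each signal $x$. The resulting offer is admissible. Its value is at least that of $\pi$, because $u_t$ is nonnegative and nonincreasing.

### 5.2 Removing the dependence on $m$

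**Theorem 2.** *Let $\Omega$ be any standard Borel space. Let $v$ be bounded and measurable, with each $v(\cdot,\omega)$ nondecreasing and 1-Lipschitz. For $T\ge3$ there is an algorithm with*
$$\mathrm{Reg}\le C(1+U)\,T^{2/3}(\ln T)^{1/3},$$
*where $C$ is an absolute constant. For finite $\Omega$ it runs in polynomial time.*

We group cutoffs into cells and use sliding-window estimates, as in [5]. Xu and Wang [9] showed, in contextual pricing, how to pay for the drop of $D$ across a cell only a limited number of times and then sum the drops. We use the same accounting with a different algorithm.

**Algorithm.** Let $K=\lceil(T/\ell)^{1/3}\rceil$, $\varepsilon=1/K$ and $L=\lceil T^{2/3}\ell^{1/3}\rceil$. The cells are $C_0=\{0\}$ and $C_j=((j-1)\varepsilon,j\varepsilon]$ for $1\le j\le K$.

Each cell keeps a list of responses. An empty list has *score* $1$. A list of length $n\ge1$ has score equal to the mean of its last $w=\min\{n,L\}$ entries plus $\sqrt{\ell/w}$. On $C_j$, let $u_t$ be the minimum of $1$ and the current scores of $C_0,\dots,C_j$. Let $u_t(\infty)=0$.

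In round $t$, maximize $R_{u_t}$ to within $\varepsilon$ over all offers with price in $P$. If $x_t$ is finite, then with probability $p_t/U$ *record* the response in the list of the cell containing $x_t$.

For finite $\Omega$, this maximization is (3) with $S=\{0,\varepsilon,\dots,1\}$. Indeed, labelling each finite cutoff by the right end of its cell gives a feasible $\pi$ of the same value. Conversely, signal $x$ of a feasible $\pi$ has cutoff at most $x$.

*Proof of Theorem 2.* Put $d_j=D(j\varepsilon)$, $d_{-1}=1$ and $\Delta_j=d_{j-1}-d_j$. Then $D\in[d_j,d_j+\Delta_j]$ on $C_j$, and $\sum_j\Delta_j\le1$.

*Concentration.* Let $b_i$ be the $i$th entry of a given list, and let $\beta_i=D(x_t)$ for the round $t$ that produced it. The cutoff and the recording coin can be drawn before the type. So the sequence $b_i-\beta_i$, padded with zeros after the list ends, is a martingale difference sequence whose conditional ranges have length at most $1$.

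Call a window of $w$ entries *accurate* if the means of $b_i$ and of $\beta_i$ over it differ by at most $\sqrt{\ell/w}$. By the Azuma–Hoeffding inequality, a given window is inaccurate with probability at most $2/T^2$. So all windows used by the algorithm are accurate except with probability $2(K+1)/T$.

*Optimism.* Suppose the current windows in round $t$ are accurate. Then the score of each $C_j$ is at least $d_j$, so $u_t\ge D$ at every grid point.

Take any offer $(p,\phi)$ with $p\ge2\varepsilon$ and lower its price to $p'$ as in Lemma 2, keeping $\phi$. By (1), a finite cutoff $y$ becomes some $y'\le x=\varepsilon\lfloor y/\varepsilon\rfloor$. Hence
$$u_t(y')\ge u_t(x)\ge D(x)\ge D(y),$$
and so $R_{u_t}(p',\phi)\ge R_D(p,\phi)-2\varepsilon$. Offers with $p<2\varepsilon$ earn less than $2\varepsilon$. Thus $R_{u_t}(p_t,\phi_t)\ge\mathrm{OPT}-3\varepsilon$.

Since responses are recorded with probability $p_t/U$, summing over rounds gives
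$$\mathrm{Reg}\le3\varepsilon T+2U(K+1)+U\,\mathbb EZ,\qquad Z=\sum_{t\text{ recorded}}\big(u_t(x_t)-D(x_t)\big). \tag{4}$$

*Bounding $Z$.* Suppose all windows are accurate. Fix a cell $C_j$ whose final list has $N\ge1$ entries. Put $e_i=\beta_i-d_j\in[0,\Delta_j]$, and let $\bar e_n$ be the mean of $e_i$ over the window ending at $n$. The first entry contributes at most $1-e_1$ to $Z$. Entry $n+1$ contributes at most
$$\bar e_n-e_{n+1}+2\sqrt{\ell/\min\{n,L\}}.$$

The terms $\bar e_n$ with $n<L$ total at most $L\Delta_j$. The others total at most $\sum_ie_i$, because each $e_i$ lies in at most $L$ full windows, with weight $1/L$ in each. So the cell contributes at most $1+L\Delta_j+4\sqrt{N\ell}+2N\sqrt{\ell/L}$. Summing over cells,
$$Z\le K+1+L+4\sqrt{(K+1)T\ell}+2T\sqrt{\ell/L}=O(T^{2/3}\ell^{1/3}).$$
Since always $Z\le T$, inaccurate windows add at most $2(K+1)$ to $\mathbb EZ$. Substituting in (4) proves the theorem. ∎

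## Appendix: the static theorem of [1]

The full version of [1] also has a static result, its Theorem 3.1, which is independent of the above. For completeness, here is a condensed form of its argument, with the convexity step removed and one example simplified.

Let $v=a(\omega)\theta+b(\omega)$ with $a,b\ge0$, and allow all nonnegative prices. Let $\mathrm{PO}$ be the best revenue without advertising, and $\mathrm{SC}$ the best revenue when the price may depend on the signal.

**Claim.** *We have $\mathrm{PO}\le\mathrm{OPT}\le\mathrm{SC}\le2\,\mathrm{PO}$. Each of $\mathrm{OPT}/\mathrm{PO}$, $\mathrm{SC}/\mathrm{PO}$ and $\mathrm{SC}/\mathrm{OPT}$ has supremum $2$.*

*Proof.* The first two inequalities hold by definition. Let $M=\sup_{x\ge0}xD(x)$, and let $A,B$ be the posterior means of $a,b$ after a signal. A price at most $B$ earns at most $B$. A higher price that sells at all has the form $B+Ax$, and earns $(B+Ax)D(x)\le B+AM$. Averaging gives $\mathrm{SC}\le\mathbb Eb+M\,\mathbb Ea$. Without advertising, the prices $\mathbb Eb$ and $x\,\mathbb Ea$ show that each of these two terms is at most $\mathrm{PO}$.

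For tightness, let $\theta$ and $\omega$ be independent Bernoulli($\delta$), and let $\delta\to0$.

- Take $v=\theta+\omega$. Then $\mathrm{PO}=\delta(1+\delta)$, while full revelation at price $1$ earns $\delta(2-\delta)$.
- Take $v=\delta^2+\theta(\delta^2+(1-\delta^2)\omega)$. Full revelation with prices $\delta^2$ and $1$ gives $\mathrm{SC}\ge(2-\delta)\delta^2$. A single price is either at most $\delta^2$, or sells only to type $1$ and earns at most $\delta\,\mathbb Ev(1,\omega)$. So $\mathrm{OPT}\le(1+2\delta)\delta^2$. ∎

## References

1. S. Agrawal, Y. Feng, W. Tang. *Dynamic Pricing and Advertising with Demand Learning.* arXiv:2304.14385. Conference version: *Dynamic Pricing and Learning with Bayesian Persuasion*, NeurIPS 2023.
2. P. Auer, N. Cesa-Bianchi, P. Fischer. *Finite-time analysis of the multiarmed bandit problem.* Machine Learning 47, 2002.
3. M.-F. Balcan, T. Pagare, K. Singh. *Learning to Price with Persuasion.* arXiv:2608.16699, 2026.
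4. Y. Feng, W. Tang, H. Xu. *No-Regret Bayesian Recommendation to Homogeneous Users.* arXiv:2202.06135.
5. A. Garivier, E. Moulines. *On upper-confidence bound policies for switching bandit problems.* ALT 2011.
6. E. Kamenica, M. Gentzkow. *Bayesian persuasion.* American Economic Review 101(6), 2011.
7. R. Kleinberg, T. Leighton. *The value of knowing a demand curve: bounds on regret for online posted-price auctions.* FOCS 2003.
8. T. Lattimore, C. Szepesvári. *Bandit Algorithms.* Cambridge University Press, 2020.
9. J. Xu, Y.-X. Wang. *Optimal Contextual Pricing under Agnostic Non-Lipschitz Demand.* arXiv:2605.05609, 2026.
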